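\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\begin{document}
\title{Graph manifold groups which are not\\ seven dimensional linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct infinitely many closed orientable graph manifolds whose
fundamental groups do not embed in $GL(7,\F)$ for any field $\F$, improving
Button's theorem for $GL(4,\F)$. We also show that such examples cannot exist
in every dimension: the group of any closed orientable non geometric graph
manifold embeds in $GL(2592,\C)$, and virtually embeds in $GL(4,\R)$.
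\end{abstract}

\section{Introduction}

Thurston asked in \cite[Problem 3.33]{kir} whether $GL(4,\R)$ contains a copy
of every finitely generated 3-manifold group. Button \cite{but} showed that it
does not, even if $\R$ is replaced by another field. This left two weaker
questions, which make up Problem 3.37(a) and (b) of the new Kirby list
\cite{k3}: are these groups linear at all, and if so does one dimension serve
for all of them?

Work of Agol, Liu, Przytycki and Wise reduced the first question to graph
manifolds. In this paper a \emph{graph manifold} is a closed orientable
irreducible 3-manifold which is not geometric and whose JSJ pieces are all
Seifert fibred. This last case was recently settled by Wise \cite{wis} and
independently by Wu and Ye \cite{wy}, who found faithful representations of a
finite index subgroup in dimensions 5 and 73 respectively. The index is not
controlled, so neither paper bounds the dimension for the group itself. In the
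other direction, as far as we know, four has remained the largest dimension to
be excluded.

Here we raise four to seven (Theorem \ref{main}). Our manifolds, described in
Section 2, consist of a trefoil knot exterior glued to the twisted $I$-bundle
over the Klein bottle. As in \cite{but}, the first step is to show that
peripheral eigenvalues are roots of unity. We do this in Section 3, in all
dimensions at once, and it disposes of positive characteristic. Over $\C$ there
are too many Jordan forms to list, so we study composition factors for the
trefoil group instead. The small irreducible representations of this group are
very restricted, as we recall in Section 4. In Section 5 we show that one
factor must contain a Jordan block and one must be repeated, and that seven
dimensions do not leave room for this to happen compatibly with the Klein
bottle.

It is natural to try to replace seven by an arbitrary number, using more
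complicated graph manifolds. In Section 6 we prove that this is impossible:
every graph manifold group embeds in $GL(2592,\C)$. Thus the uniform dimension
question, which was also raised in \cite{but}, has a positive answer for graph
manifolds. The proof builds on Wise's construction. The new point is to replace
his finite cover with a tensor factor of bounded dimension. The same section
lowers Wise's virtual dimension from 5 to the optimal value 4, so that
Thurston's original question is virtually true for graph manifolds. In the last
section we answer another question from \cite{but}, on fibred 3-manifolds.

\section{The graph manifolds}

The trefoil knot exterior has fundamental group
$B=\langle a,b\mid aba=bab\rangle$. Put $p=aba$ and $q=ab$, so that $a=q^{-1}p$.
The Seifert fibre $h=p^2=q^3$ generates the centre, and
$\Lambda=B/\langle h\rangle$ is the free product $\Z/2*\Z/3$. The boundary torus
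has group $P=\langle a,h\rangle$, and the longitude $\lambda=a^6h^{-1}$ lies in
the commutator subgroup of $B$.

Fix an integer $e\neq0$ and put $v=ah^e$, so that $h,v$ is a basis of $P$.
Attach the orientable $I$-bundle over the Klein bottle so as to obtain a closed
orientable manifold with fundamental group
\[G_e=\langle B,\,j\mid j^2=hv^{-1},\ jvj^{-1}=v^{-1}\rangle.\]
The two fibrations of the $I$-bundle have fibres $j^2$ and $v$. Neither is
parallel to $h$, so this is a graph manifold. Conjugation by $j$ exchanges $h$
with $h'=hv^{-2}$. Setting
\[k=6e+1,\qquad c=(k-3)/3,\]
we have
\begin{equation}\label{long}
\lambda=v^6h^{-k}=h^{-3c}(h')^{-3}\qquad\mbox{and}\qquad |c|>1.
\end{equation}
The abelianisation of $G_e$ has order $4|k|$, so these groups are pairwise non
isomorphic.

\section{Peripheral eigenvalues and positive characteristic}

The use of determinants on eigenspaces in the next proof comes from \cite{but}.
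Douba \cite{dou} has similar results in all dimensions for certain graph
manifolds with product pieces.

\begin{prop}\label{roots}
In any finite dimensional representation of $G_e$ over an algebraically closed
field $\F$, all eigenvalues of elements of $P$ are roots of unity.
\end{prop}
\begin{proof}
Triangularise $P$ and let $\alpha_i$ and $\beta_i$ be the diagonal entries of
$h$ and $h'$. Let $f:\F^*\to\Q$ be a homomorphism. The generalised
$\alpha$-eigenspace of $h$ is invariant under $B$, so $\lambda$ has determinant
1 on it, and (\ref{long}) gives
$\sum_{\alpha_i=\alpha}\big(cf(\alpha_i)+f(\beta_i)\big)=0$. Multiplying by
$f(\alpha)$ and summing over $\alpha$, we get
\[c\sum_i f(\alpha_i)^2=-\sum_i f(\alpha_i)f(\beta_i).\]
The $\beta_i$ are a permutation of the $\alpha_i$ and $|c|>1$, so the
Cauchy--Schwarz inequality forces every $f(\alpha_i)$ to vanish. As $f$ was
arbitrary, the $\alpha_i$ and $\beta_i$ are roots of unity. Finally
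$\langle h,h'\rangle$ has finite index in $P$.
\end{proof}

\begin{co}\label{pos}
The group $G_e$ is not linear over any field of positive characteristic.
\end{co}
\begin{proof}
A positive power of $h$ would be unipotent, and so of finite order.
\end{proof}

\section{Small representations of the trefoil group}

Modules in this section and the next are complex and finite dimensional, and a
superscript denotes a fixed subspace. For a $\Lambda$-module $C$, let $\pi(C)$
be the dimension of the kernel of the restriction map
$H^1(\Lambda,C)\to H^1(\langle a\rangle,C)$. The next two lemmas are known
(see \cite{wei,sco} for the first and \cite{tw} for the second) but the proofs
are short.

\begin{lem}\label{par}
We have
\[\pi(C)=\dim C-\dim C^p-\dim C^q-\dim C^a
+\dim C^\Lambda+\dim (C^*)^\Lambda.\]
In particular the right hand side is never negative.
\end{lem}
\begin{proof}
A cocycle $f$ is a free choice of $f(p)\in(p-1)C$ and $f(q)\in(q-1)C$, so
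$H^1(\Lambda,C)$ has dimension $\dim C-\dim C^p-\dim C^q+\dim C^\Lambda$. The
value $f(a)=q^{-1}(f(p)-f(q))$ ranges over the submodule $(p-1)C+(q-1)C$, of
codimension $\dim(C^*)^\Lambda$. Hence the image in
$H^1(\langle a\rangle,C)=C/(a-1)C$ has dimension $\dim C^a-\dim(C^*)^\Lambda$.
\end{proof}

On an irreducible $B$-module $h$ is a scalar, so there are two possible
eigenvalues for $p$ and three for $q$.

\begin{lem}\label{small}
On an irreducible $B$-module $A$ of dimension $d\leq5$, the element $a$ has just
one Jordan block for each of its eigenvalues. The multiplicities of the two
possible eigenvalues of $p$ differ by at most one, as do those of the three
possible eigenvalues of $q$.
\end{lem}
\begin{proof}
By Lemma \ref{par} for $\operatorname{End}A$, the dimensions of the centralisers
of $p,q,a$ add up to at most $d^2+2$. They are at least $\lceil d^2/2\rceil$,
$\lceil d^2/3\rceil$ and $d$, and for $1\leq d\leq5$ these numbers add up to
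exactly $d^2+2$. So each centraliser is as small as possible, which is the
assertion.
\end{proof}

\section{The characteristic zero case}

Throughout this section we suppose that $V$ is a faithful $G_e$-module of
dimension at most 7. By Proposition \ref{roots} it is a direct sum of non zero
subspaces $V_\chi$, with $\chi=(z,y)\in(\Q/\Z)^2$, on which the only eigenvalues
of $h$ and $v$ are $\exp(2\pi iz)$ and $\exp(2\pi iy)$. We call these $\chi$ the
\emph{weights} and count them with multiplicity $\dim V_\chi$. The element $j$
carries $V_\chi$ onto $V_{\chi'}$, where
\[\chi'=(z-2y,-y)\]
is the \emph{partner} of $\chi$. We call $\chi$ \emph{fixed} if $\chi'=\chi$,
that is if $2y=0$. The sum $W_z$ of the $V_\chi$ with first coordinate $z$ is a
$B$-submodule.

Let $t$ and $s$ be the logarithms of the unipotent parts of $h$ and $h'$. They
lie in the algebra $\mathcal B\subseteq\operatorname{End}V$ spanned by $B$, with
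$t$ central in $\mathcal B$, and conjugation by $j$ exchanges them. By
(\ref{long}) the unipotent part of $\lambda$ has logarithm $-3(s+ct)$.

By a \emph{factor} we mean a composition factor for $B$. Note that $t$ is zero
on every factor. If a factor has weights $(z,y_1),\ldots,(z,y_d)$ and
$Y=\sum y_i$, then
\begin{equation}\label{eq}
dkz=6Y,\qquad kz=3Y+\tfrac12\ \mbox{ if }d=2,\qquad kz=2Y\ \mbox{ if }d=3.
\end{equation}
Indeed $\det a=\exp 2\pi i(Y-dez)$ and $\det h=(\det a)^6$. By Lemma \ref{small}
the scalar $h$ equals $-\det p=-(\det a)^3$ if $d=2$, and equals
$\det q=(\det a)^2$ if $d=3$.

Call a weight $\chi$ \emph{long} if $s$ is non zero on the $\chi$-weight space
of some factor, or equivalently if $a$ is not diagonalisable there.

\begin{lem}\label{basic}
(i) There is a long weight.\\
(ii) Every factor of $t^rV$ occurs at least $r+1$ times in $V$.\\
(iii) Every factor has dimension at most 5, and a weight is long exactly when it
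is repeated within a single factor.\\
(iv) If $\chi$ is long and $\dim V_\chi\leq3$ then $t=0$ on $V_\chi$. A fixed
long weight has multiplicity at least 4.
\end{lem}
\begin{proof}
(i) The kernel of the action of $B$ on the direct sum of the factors is
unipotent on $V$, so it is a nilpotent normal subgroup. It therefore has trivial
image in $\Lambda$, and $a$ has infinite order on this sum. As its eigenvalues
are roots of unity, $a$ is not diagonalisable there.

(ii) The map $t$ induces surjections $t^iV/t^{i+1}V\to t^{i+1}V/t^{i+2}V$.

(iii) By (i) we have $s\neq0$, so $t\neq0$ and some factor is repeated. This
bounds the dimensions, and then Lemma \ref{small} applies.

(iv) Let $\mathcal Z\supseteq\mathcal B$ be the centraliser of $t$ in
$\operatorname{End}V$, let $\mathcal J$ be its Jacobson radical, and let
$\epsilon\in\mathcal B$ be the projection onto $V_\chi$. The centraliser of
$t|_{V_\chi}$ is $\epsilon\mathcal Z\epsilon$, with radical
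$\epsilon\mathcal J\epsilon$. If $\dim V_\chi\leq3$ and $t|_{V_\chi}\neq0$ then
the Jordan blocks of $t|_{V_\chi}$ have distinct sizes, so the quotient by this
radical is a product of copies of $\C$. Hence the nilpotent element $s\epsilon$
lies in $\mathcal B\cap\mathcal J$. This nilpotent ideal of $\mathcal B$ kills
every factor, so $\chi$ is not long. For the last statement, $s$ and $t$ are
conjugate on a fixed weight space.
\end{proof}

\begin{lem}\label{three}
Suppose that the second coordinate of some weight has order divisible by 3. Then
there is a factor of dimension 3. If there is only one, then exactly two of its
three weights are fixed.
\end{lem}
\begin{proof}
Let $3^r$ be the largest power of 3 dividing the order of a first coordinate.
For any weight $(z,y)$, the number $2y$ is a difference of first coordinates, so
$r\geq1$. Let $f$ be projection onto the 3-primary part of $\Q/\Z$ followed by
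multiplication by $3^{r-1}$. Then $3f$ kills both coordinates of every weight.

Take any factor with $f(z)\neq0$. As $k\equiv1\bmod3$, the first equation in
(\ref{eq}) shows that 3 divides $d$, so $d=3$. Put $z_i=z-2y_i$. The third
equation reads $kz=\sum(z-z_i)$, so $f(z)=-\sum f(z_i)$. If there is no other
factor of dimension 3, then $f(z_i)=0$ unless $z_i=z$. So the number of $i$ with
$z_i=z$ is congruent to 2 modulo 3.
\end{proof}

We need one more piece of notation. Given a weight $\chi=(z,y)$, let $\mu$ be
the eigenvalue of $a$ on $V_\chi$. To \emph{normalise $W_z$ at $\chi$} is to
multiply the actions of $a$ and $b$ by $\mu^{-1}\exp(-t/6)$. This gives a new
action of $B$ which commutes with $t$ and preserves the old submodules, with
each factor twisted by a character. We keep the old meanings of $s$, $t$ and the
weights. In the new action
\begin{equation}\label{norm}
h=\exp2\pi i(kz-6y),\qquad
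a=\exp\Big(2\pi i(\nu-y)-\frac{s+ct}{2}\Big)\ \mbox{ on }V_{(z,\nu)}.
\end{equation}

\begin{thm}\label{main}
For every integer $e\neq0$ and every field $\F$, the graph manifold group $G_e$
does not embed in $GL(7,\F)$.
\end{thm}
\begin{proof}
By Corollary \ref{pos} we may assume that the characteristic is zero. The matrix
entries generate a finitely generated field, which embeds in $\C$, so we have a
module $V$ as above.

Suppose first that some long weight is not fixed. Write it as the partner
$\chi'$ of $\chi=(z,y)$, where $2y\neq0$, and let $F$ be a factor in which
$\chi'$ is repeated. The spaces $V_\chi$ and $V_{\chi'}$ have equal dimension,
at most 3. So Lemma \ref{basic}(iv) gives $t=0\neq s$ on $V_{\chi'}$, and hence
\[s=0\neq t\quad\mbox{on }V_\chi.\]
Remove two copies each of $\chi$ and $\chi'$ from the list of weights and call
the rest \emph{spare}. There are at most three spare weights. Their list is
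closed under taking partners, so all but at most one pair are fixed.

Put $W=W_z$, which has dimension at most 5. The weight $\chi$ is not long, and
any other long weight of $W$ would, together with its partner or by Lemma
\ref{basic}(iv), need four spare weights. Thus each factor of $W$ has distinct
weights. Let $A$ be a factor of $tW$ having $\chi$ as a weight. It occurs at
least twice in $W$, so $\dim A\leq2$.

\medskip\noindent
\emph{Case 1: $\dim A=2$.}
The other weight $\psi$ of $A$ occurs twice among the spare weights, so it is
fixed. If $\dim W=5$ then the third spare weight is also fixed and forms a one
dimensional factor of $W$, so $kz=0$ by (\ref{eq}). The first equation of
(\ref{eq}) for $A$ now gives $6y=0$. But $F$ must have dimension 2, so
$k(z-2y)=-6y+\frac12$. This says $-2ky=\frac12$, which is absurd since 3 kills
the left hand side.

So $\dim W=4$ and $tW\cong A$. Then $W=V_\chi\oplus V_\psi$, each summand is
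free of rank one over $\C[t]/(t^2)$, and $B$ acts linearly over this ring. On
$V_\psi$ we have $s=rt$ for some $r\in\C$. Conjugating by $j$ gives $t=rs$, so
$r=\pm1$. The determinant of $\lambda$ over our ring is therefore a root of
unity times $1-3(2c\pm1)t$. It must be 1, contrary to $|c|>1$.

\medskip\noindent
\emph{Case 2: $\dim A=1$.}
Now $kz=6y$, so on normalising at $\chi$ the space $W$ becomes a
$\Lambda$-module and $A$ becomes trivial. We claim that $\pi(D)>0$ for some
factor $D$ of $W$ whose weights are spare.

Choose $t$-invariant submodules $U_0\subset U_1\subseteq tW$ with
$U_1/U_0\cong A$ and put $U=\{x\in W:tx\in U_1\}/U_0$. Both $tU$ and $U/\ker t$
are trivial lines. Let $C=\ker t/tU$, whose weights are spare. By (\ref{norm})
the generalised 1-eigenspace of $a$ in $U$ is the weight space $U_\chi$, and
\[ax=x-\tfrac c2\,tx\qquad\mbox{for }x\in U_\chi.\]
Thus the extension $0\to C\to U/tU\to\C\to0$ splits over $\langle a\rangle$. If
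$\pi(C)=0$ then it splits over $\Lambda$, so some $x\in U$ with $tx\neq0$ is
fixed by $\Lambda$ modulo $tU$. Since $\operatorname{Hom}(\Lambda,\C)=0$, this
$x$ is actually fixed. It then lies in $U_\chi$ and contradicts the displayed
formula. Hence $\pi(C)>0$.

The weight $\chi$ occurs at most once in $C$, so $\dim C^a$ is additive over the
factors of $C$, as are $\dim C^p$ and $\dim C^q$. The last two terms in Lemma
\ref{par} are subadditive. So $\pi(D)>0$ for some factor $D$ of $C$, as claimed.
The weights of $D$ are distinct. Only two fixed weights can have first
coordinate $z$, and a non fixed weight of $D$ has a spare partner outside $W$.
Hence $\dim D\leq2$.

If $\dim D=1$ then Lemma \ref{par} shows that $p$ and $q$ both act non trivially
on $D$. So $a$ has order 6 on $D$, whose weight is therefore $(z,y\pm\frac16)$,
and Lemma \ref{three} applies. The factors $A,A,D$ leave at most four
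dimensions, of which $F$ takes at least two. So the only possible three
dimensional factor is $F$. But two weights of $F$ are not fixed, which
contradicts that lemma.

If $\dim D=2$ then Lemmas \ref{par} and \ref{small} show that $p$ has
eigenvalues $\pm1$ and $q$ has the two primitive cube roots of unity. So
$\det a=-1$, and the weights $(z,\nu_0),(z,\nu)$ of $D$ satisfy
$\nu_0+\nu=2y+\frac12$. They are not both fixed, for then
$\{\nu_0,\nu\}=\{0,\frac12\}$ and $2y=0$. So exactly one is fixed, say
$2\nu_0=0$, and $2\nu=4y\neq0$. The third spare weight is the partner
$(z-4y,-\nu)$. No other weight has this first coordinate, so it forms a one
dimensional factor, and $F$ has dimension 2. On substituting $kz=6y$, equations
(\ref{eq}) for these two factors become
\[(9-2k)\cdot2y=0\qquad\mbox{and}\qquad(6-k)\cdot2y=\tfrac12.\]
The first says that $2y$ has odd order and the second that it has even order.

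\medskip
We may now suppose that there is a fixed long weight $\psi=(z,y)$. Let $F$ be a
factor in which it is repeated and put $W=W_z$. As $\dim V_\psi\geq4$, at most
two weights of $V$ are not fixed, and they are partners. Since $t$ is conjugate
to $s\neq0$ on $V_\psi$, the module $W$ has a repeated factor $A$. It has
dimension at most 3 and all its weights are fixed, so (\ref{eq}) gives $2kz=0$.

We claim that every weight of $W$ is fixed. Suppose that $(z,\nu)$ is not, and
lies in a factor of dimension $d$. Then $dkz=6\nu$, so $12\nu=0$ and
$2k\nu=2\nu$. As $\dim W\geq5$, the partner $(z-2\nu,-\nu)$ lies in a factor of
dimension 1 or 2. In dimension 2 the other weight is fixed, so
$2k(z-2\nu)=-6\nu$, which gives $2\nu=0$. In dimension 1 we get $kz=-4\nu$. This
is killed by both 2 and 3, so $4\nu=0$ and $6\nu=dkz=0$, and again $2\nu=0$. The
claim follows.

Thus $j$ preserves $W$. We normalise $W$ at $\psi$, so that $h=\exp(2\pi ikz)$
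and all eigenvalues of $a$ are $\pm1$. On each factor we then have
$\det p=\det a$ and $\det q=1$.

\medskip\noindent
\emph{Case 3: $kz=0$.}
Here $W$ is a $\Lambda$-module. If $s^2=0$ on $F$ then by Lemma \ref{small} the
eigenvalues of $a$ on $F$ are $(1,1)$, $(1,1,-1)$ or $(1,1,-1,-1)$. The first is
impossible because $\det p=-1$ in dimension 2. In the other two, Lemma
\ref{small} and the determinants show that $(\dim F^p,\dim F^q,\dim F^a)$ is
$(2,1,1)$ and $(2,2,1)$ respectively. Either way Lemma \ref{par} gives
$\pi(F)=-1$, which is impossible.

So $s^2\neq0$ on $F$ and $\dim F\geq3$. Then $t^2\neq0$, so some factor occurs
at least three times. Counting dimensions, $F$ occurs once and every other
factor is one dimensional. In particular all factors of $tW$ are one
dimensional, so $q=1$ on them. As $q$ has finite order it is trivial on $tW$,
where consequently $a=p$ is diagonalisable. By (\ref{norm}) this means that
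$(s+ct)t=0$ on $W$. Conjugating by $j$ gives $(t+cs)s=0$. But $t=0$ on $F$, so
$s^2=0$ on $F$, a contradiction.

\medskip\noindent
\emph{Case 4: $kz=\frac12$.}
By (\ref{eq}) every factor of $W$ has even dimension. One of them is repeated,
so they all have dimension 2. We have $p^2=q^3=-1$, and on each factor $q$ has
distinct eigenvalues with product 1, which must be $\exp(\pm\pi i/3)$. Since $q$
is diagonalisable, $q+q^{-1}=1$ on all of $W$. It follows that $g=pq-qp$
satisfies
\[gp=p^{-1}g,\qquad gq=q^{-1}g.\]
On each factor the kernel of $g$ is thus a proper submodule, so $g$ is
invertible. Now $p^{-1}g$ commutes with $t$ and conjugates $a=q^{-1}p$ to
$a^{-1}$. By (\ref{norm}) it conjugates $s$ to $-s-2ct$. Hence conjugation by
$jp^{-1}g$ acts by
\[t\mapsto s,\qquad s\mapsto -t-2cs.\]

The restrictions of $t$ and $s$ to $W$ are linearly independent, because
$t\neq0$ on $W$ while $t=0\neq s$ on $F$. On the plane which they span, our map
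has determinant 1 and trace $-2c$, with $|2c|>2$, and $t$ is not an eigenvector.
So infinitely many lines in this plane contain a conjugate of $t$. A nilpotent
matrix is conjugate to its non zero multiples, so $t+\varepsilon s$ is conjugate
to $t$ in $GL(W)$ for infinitely many $\varepsilon\in\C$. A conjugacy class is
open in its Zariski closure, so this holds for all $\varepsilon$ near 0.
Therefore $s$ is tangent to the class at $t$, that is $s=xt-tx$ for some
$x\in\operatorname{End}W$.

As $t$ is central in $\mathcal B$, every element of the ideal
$\mathcal Bs\mathcal B$ now has trace zero on $W$. So this ideal acts
nilpotently on $W$ and kills $F$, contrary to $\psi$ being long.
\end{proof}

\section{Upper bounds for all graph manifolds}

We now let $M$ be any graph manifold and start afresh with notation. Each JSJ
piece either has a hyperbolic base orbifold or is the twisted $I$-bundle over
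the Klein bottle, which we fibre over the M\"obius band. No two $I$-bundles are
adjacent, since $M$ is not geometric. The orientation characters of the bases
vanish on the JSJ tori, so they extend to a homomorphism $\pi_1M\to\Z/2$. Let
$M'$ be the corresponding cover, of degree at most 2. The $I$-bundles lift to
thickened tori, which we collapse. The fibres on the two sides of such a torus
are not parallel, because the only slopes preserved by the Klein bottle group
are the two fibres of the $I$-bundle.

Thus $M'$ is made of pieces with orientable hyperbolic bases, and adjacent
fibres are never parallel. The group $\Pi$ of a piece is generated by a central
fibre $h$ and elements $a_i,b_i,x_i,c_i$, with relations
\[x_i^{m_i}=h^{n_i},\qquad
[a_1,b_1]\cdots[a_g,b_g]\,x_1\cdots x_r\,c_1\cdots c_l=1.\]
Here $l\geq1$, $2\leq m_1\leq\cdots\leq m_r$ and $n_i$ is coprime to $m_i$. If
$g=0$ then hyperbolicity means that the long relator has at least three letters,
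and is not $x_1x_2c_1$ with $m_1=m_2=2$.

On a boundary torus $T_i=\langle c_i,h\rangle$ with neighbouring fibre $h'$,
define homomorphisms $\xi_i,\eta_i:T_i\to\Q$ by $\xi_i(h)=\eta_i(h')=1$ and
$\xi_i(h')=\eta_i(h)=0$. Their roles are exchanged on the other side of the
torus. Write $J(\xi)$ for the representation
$\gamma\mapsto\left(\begin{smallmatrix}1&\xi(\gamma)\\0&1\end{smallmatrix}\right)$.

Our first lemma is a version of Wise's polynomial shear \cite{wis}, which in
turn uses Shalen's leading coefficient method \cite{sha}. Leading coefficients
of higher rank, as here, also appear in \cite{wy}.

\begin{lem}\label{glue}
Let $\Gamma$ be the group of a graph manifold made of pieces as above, and let
$\F$ be $\R$ or $\C$. Suppose that each piece has a faithful representation in
$GL(n,\F)$ such that:\\
(a) on each torus, the restrictions from both sides are isomorphic to the same
representation $R\otimes(J(\xi)\oplus J(\eta))\oplus R'$, where $R\neq0$ and
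$R,R'$ have finite image;\\
(b) if $N_1,N_2$ are the logarithms of the unipotent parts of the fibres of two
distinct neighbours of a piece in the Bass--Serre tree, then
$\operatorname{im}N_1\cap\ker N_2=0$.\\
Then $\Gamma$ embeds in $GL(n,\F)$.
\end{lem}
\begin{proof}
By (a), conjugates of the given representations extend to a representation
$\rho$ of $\Gamma$. For a vertex $v$ of the tree, let $I_v$ and $K_v$ be the
image and kernel of the logarithm of the unipotent part of its fibre. For an
edge $vw$, use the decomposition in (a), with standard bases $e_1,e_2$ of
$J(\xi)$ and $e_3,e_4$ of $J(\eta)$. Then $I_v=R\otimes e_1$ and
$I_w=R\otimes e_3$, while $K_v$ and $K_w$ are obtained by omitting the summands
$R\otimes e_2$ and $R\otimes e_4$ respectively.

Let $X_{vw}$ send $x\otimes e_4$ to $x\otimes e_1$ and $x\otimes e_2$ to
$x\otimes e_3$, and vanish on the other summands. Put $X_{wv}=-X_{vw}$. These
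maps commute with the edge group, so they can be chosen equivariantly over the
tree. For either orientation of an edge,
\[\operatorname{im}X_{vw}=I_v+I_w\subseteq K_v\cap K_w=\ker X_{vw},
\qquad X_{vw}K_w\subseteq I_w.\]
If $v,w,w'$ is a geodesic then $I_{w'}\subseteq K_w$, and $I_{w'}\cap K_v=0$ by
(b). So $X_{vw}$ maps $I_{w'}$ injectively into $I_w$.

Fix a vertex $o$ and an indeterminate $\tau$. For $\gamma\in\Gamma$ take the
geodesic $o=v_0,\ldots,v_d=\gamma o$, put $X_i=X_{v_{i-1}v_i}$, and define
\[\rho_\tau(\gamma)=(1+\tau X_1)\cdots(1+\tau X_d)\,\rho(\gamma).\]
Since $(1+\tau X_{vw})(1+\tau X_{wv})=1$, any edge path gives the same product,
so $\rho_\tau$ is a homomorphism by equivariance.

Suppose that $\rho_\tau(\gamma)=1$ with $d\geq2$. Take $0\neq x\in I_o$ and put
$x'=\rho(\gamma)x\in I_{v_d}$. We have $X_dx'=0$, and both $x$ and the image of
$X_1$ lie in $K_o$. So the equation $\rho_\tau(\gamma)x=x$ puts every
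coefficient of $(1+\tau X_2)\cdots(1+\tau X_{d-1})x'$ in $K_o$. But the top
coefficient $X_2\cdots X_{d-1}x'$ is a non zero element of $I_{v_2}$, contrary
to (b).

Hence every $\gamma$ in the kernel moves $o$ by at most 1. Its square moves $o$
by an even distance and so fixes it. On the stabiliser of $o$ the representation
$\rho_\tau=\rho$ is faithful, and $\Gamma$ is torsion free, so $\gamma=1$.
Finally replace $\tau$ by an element of $\F$ which is transcendental over the
countable field generated by all the matrix coefficients.
\end{proof}

Wise obtains the summand $J(\xi)$ by sending a handle of the base to a
Heisenberg group. Our bases may have no handles, so we twist this idea by a
representation. If $g>0$ put $g_1=a_1$ and $g_2=b_1a_1^{-1}b_1^{-1}$. If $g=0$,
let $g_1$ be the first letter of the long relator and $g_2$ the product of the
\emph{middle} letters, meaning all but the first and last. Call a representation
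$D$ of $\Pi/\langle h\rangle$ over $\F$ \emph{suitable} if $D(g_1)\neq1$ and
neither $D(g_2)$ nor $D(g_1g_2)$ has 1 as an eigenvalue.

\begin{lem}\label{heis}
If $D$ is suitable then $\Pi$ has a block upper triangular representation $H$
over $\F$, with diagonal blocks $1,D,1$, such that
$H|_{T_i}\cong J(\xi_i)\oplus D|_{T_i}$ for all $i$.
\end{lem}
\begin{proof}
Write $\widehat A=\operatorname{diag}(1,A,1)$, and let $\mathcal N$ be the group
of block upper triangular matrices with identity diagonal blocks. The top right
matrix unit $E$ commutes with all of these. The $\mathcal N$-conjugates of
$\widehat A$ are the matrices
\[A_{f,w}=\begin{pmatrix}1&f(A-1)&f(A-1)w\\0&A&(A-1)w\\0&0&1\end{pmatrix},\]
where $f$ is a row and $w$ is a column. So if $A-1$ is invertible, a matrix with
rows $(1,\beta,\gamma)$, $(0,A,\alpha)$, $(0,0,1)$ is $\mathcal N$-conjugate to
$\widehat A(1+\kappa E)$, where $\kappa=\gamma-\beta(A-1)^{-1}\alpha$. Put
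$A=D(g_1)$ and $A'=D(g_2)$. For the product $A_{f,w}\widehat{A'}$, whose middle
block is $AA'$, this formula gives
\[\kappa=f(A-1)(A-A'^{-1})^{-1}(1-A'^{-1})w.\]
By suitability this takes every value as $f$ and $w$ vary. Hence for any
$\kappa\in\F$ there are $u_1,u_2\in\mathcal N$ with
\[u_1\widehat Au_1^{-1}\cdot u_2\widehat{A'}u_2^{-1}
=\widehat{AA'}(1+\kappa E).\]

If $g>0$ put $\tilde a_1=u_1\widehat{D(a_1)}u_1^{-1}$ and
$\tilde b_1=u_2\widehat{D(b_1)}u_1^{-1}$. If $g=0$ define $\tilde\gamma$ by
conjugating $\widehat{D(\gamma)}$ by $u_1$ when $\gamma$ is the first letter and
by $u_2$ when it is a middle letter. For all other letters put
$\tilde\gamma=\widehat{D(\gamma)}$. The long relator then evaluates to
$1+\kappa E$. Now set $H(a_i)=\tilde a_i$, $H(b_i)=\tilde b_i$ and
\[H(h)=1+E,\quad H(x_i)=\tilde x_i\Big(1+\frac{n_i}{m_i}E\Big),\quad
H(c_i)=\tilde c_i\big(1+\xi_i(c_i)E\big).\]
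All relations hold if we take $\kappa=-\sum n_i/m_i-\sum\xi_i(c_i)$. The
restriction to $T_i$ is as stated because $\tilde c_i$ is $\mathcal N$-conjugate
to $\widehat{D(c_i)}$.
\end{proof}

\begin{lem}\label{suit}
Every piece has a suitable representation $D$ in $GL(2,\C)$ with $D(c_i)^6=1$
for all $i$.
\end{lem}
\begin{proof}
If $g>0$, send $a_1,b_1$ to generators of the quaternion group of order 8, send
$c_1$ to $-1$, and send the other letters to 1.

If $g=0$, say that $x_i$ has order $m_i$ and $c_i$ has order 6. If some middle
letter has order $m\geq3$, send it to a matrix with eigenvalues
$\exp(\pm2\pi i/m)$. Otherwise there are at least two middle letters of order 2,
and we send two of them to reflections whose product has order 3. Send the other
middle letters to 1. Then $D(g_2)$ has determinant 1 and distinct eigenvalues,
so neither is 1. After conjugating we may assume that it is upper triangular but
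not diagonal.

Let $D(g_1)$ be lower triangular, with diagonal entries $\pm1$ if $g_1$ has
order 2 and $\exp(\pm2\pi i/m)$ if it has order $m\geq3$. Its lower left entry
can be chosen to give $D(g_1g_2)$ any trace. As the determinant is $\pm1$, we
can make the eigenvalues of $D(g_1g_2)$ equal to $\omega$ and $\pm\omega^{-1}$,
where $\omega=\exp(2\pi i/3)$. Put $D(c_l)=D(g_1g_2)^{-1}$.
\end{proof}

The representation $H$ now has unwanted characters of order dividing 6 on each
torus, and these need not match the other side. Removing them by a finite cover
would cost us control of the dimension. We absorb them with the following
representation instead.

\begin{lem}\label{reg}
Every piece has a representation $\sigma$ in $GL(216,\C)$ whose restriction to
each boundary torus $T$ is six copies of the regular representation of $T/6T$.
\end{lem}
\begin{proof}
For each $\zeta$ with $\zeta^6=1$ we find a representation of dimension 36 in
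which $h=\zeta$ and each $c_i$ is diagonalisable, with every sixth root of unity
as an eigenvalue six times. Their direct sum is the required $\sigma$. Note that
such $c_i$ have determinant 1.

We first choose for $x_i$ a diagonalisable class of determinant 1 with $m_i$th
power $\zeta^{n_i}=\exp(2\pi i\theta)$, where $6\theta\in\Z$. If $m_i=2$, take
each of the two square roots 18 times. If $m_i\geq3$, put
$\theta_1=\cdots=\theta_5=\theta$ and $\theta_6=-5\theta$, and take two copies
of the list
\[\exp\big(2\pi i(\theta_\nu+\delta)/m_i\big),\qquad
1\leq\nu\leq6,\quad\delta\in\{-1,0,1\}.\]
The three values for each $\nu$ are distinct, so no multiplicity exceeds 12.

It remains to satisfy the long relation. If $g>0$ we use the fact that every
element of $SL(36,\C)$ is a commutator. If $g=0$ we use the following case of
Crawley-Boevey's theorem \cite[Theorem 1.3]{cb}.
\begin{quote}
Let $C_1,\ldots,C_m$ be diagonalisable conjugacy classes in $GL(n,\C)$ whose
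determinants have product 1, and let $d_i$ be the largest multiplicity of an
eigenvalue of $C_i$. If $\sum(n-d_i)\geq2n$ then there are $A_i\in C_i$ with
$A_1\cdots A_m=1$.
\end{quote}
(In the language of \cite{cb}, listing eigenvalues by decreasing multiplicity
puts the dimension vector in the fundamental region, so it is a positive root.)
Each $c_i$ contributes 30 to the sum. Each $x_i$ contributes 18 if $m_i=2$ and
at least 24 otherwise. By hyperbolicity of the base the sum is at least
$18+24+30=72$, as needed.
\end{proof}

\begin{thm}\label{upper}
The fundamental group of every graph manifold embeds in $GL(2592,\C)$.
\end{thm}
\begin{proof}
By inducing representations, it is enough to embed $\pi_1M'$ in $GL(1296,\C)$.
Give the base of each piece a complete hyperbolic structure of finite area. The
holonomy lifts to $F:\Pi\to SL(2,\R)$ with $F(h)=-1$. Indeed if $m_i$ is even
then $n_i$ is odd and both lifts of $x_i$ have $m_i$th power $-1$, while if
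$m_i$ is odd we can choose the sign. The long relation is arranged by choosing
the sign of $F(c_1)$. On $T_i$, the representation $F$ is $J(\eta_i)$ twisted by
a character with values $\pm1$.

Take $D$, $H$ and $\sigma$ from the last three lemmas and consider
\[\sigma\otimes(H\oplus F),\]
which has dimension $216\cdot6=1296$. An element of its kernel is scalar under
$F$, so is a power of $h$, and $H$ then shows that it is trivial. On a boundary
torus $T$ put $R=\sigma|_T$. This is unchanged by tensoring with a character of
$T/6T$, so our representation restricts to
\[R\otimes(J(\xi)\oplus J(\eta))\oplus R\oplus R.\]
We get the same answer from the other side, so (a) of Lemma \ref{glue} holds.

The fibre of a neighbour has finite order under $\sigma$ and $H$, and is
parabolic under $F$. So the logarithm of its unipotent part is
$1\otimes(0\oplus N)$, where the image and kernel of the $2\times2$ matrix $N$
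both equal the line fixed by this parabolic. Distinct neighbours in the tree
correspond to distinct parabolic fixed points, which gives (b).
\end{proof}

If finite covers are allowed then the holonomy can itself play the role of $D$.
This saves one dimension on \cite{wis}.

\begin{thm}\label{virt}
Every graph manifold group has a finite index subgroup which embeds in
$GL(4,\R)$. No finite index subgroup of $G_e$ embeds in $GL(3,\F)$ for any field
$\F$.
\end{thm}
\begin{proof}
By \cite[Lemmas 2 and 4]{wis} there is a finite cover made of pieces
$\Sigma\times S^1$, with adjacent fibres not parallel, in which each $\Sigma$ is
orientable of positive genus and has a faithful representation
$D:\pi_1\Sigma\to SL(2,\Z)$ with all $D(c_i)$ unipotent. Changing the sign of
$D(a_1)$ preserves these properties, so we may assume that $\tr D(a_1)\neq2$.
Also $\tr D([a_1,b_1])\neq2$, as otherwise $D(a_1)$ and $D(b_1)$ would generate
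a soluble group. So $D$ is suitable.

Lemma \ref{heis} gives a representation $H$ in $GL(4,\R)$. It is faithful since
$D$ is and $H(h)=1+E$, and it restricts to $J(\xi)\oplus J(\eta)$ on each torus.
The matrices $N_1,N_2$ of Lemma \ref{glue}(b) have rank one. Their middle blocks
are logarithms of non commuting unipotents in $SL(2,\R)$, so $N_2N_1\neq0$.
Hence that lemma applies.

For the second statement, suppose that there is such an embedding. On inducing
to $G_e$, Proposition \ref{roots} shows that a power of the trefoil fibre is a
non trivial unipotent. Its centraliser in $GL(3,\F)$ is soluble, yet contains a
finite index subgroup of $B$.
\end{proof}

\section{Further comments}

In the final section of \cite{but} it is asked whether the group of every
surface bundle over the circle embeds in $GL(4,\C)$. The methods of Section 5
give a negative answer. Take two trefoil exteriors, with groups $B$ and $B'$ and
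notation as in Section 2, and glue them by $\lambda'=\lambda$ and $a'=a\lambda$.
The longitudes agree, so the two fibrations by punctured tori fit together to
give a bundle whose fibre is closed of genus 2.

\begin{prop}
The group of this surface bundle does not embed in $GL(4,\F)$ for any field
$\F$.
\end{prop}
\begin{proof}
The Seifert fibres satisfy $h'=h\lambda^6$. Triangularise the torus group and
apply a homomorphism to $\Q$ to the diagonal entries, as in Proposition
\ref{roots}. The vector obtained from $\lambda$ is orthogonal to those obtained
from $h$ and $h'$, and hence to itself. So the eigenvalues of $\lambda$ are
roots of unity, and we reduce as before to a faithful action on $V=\C^4$.

Define $t$ and $s$ from $h$ and $h'$ as in Section 5, so that the unipotent part
of $\lambda$ has logarithm $(s-t)/6$. As in Lemma \ref{basic}(i), there is a
$B$-factor $F$ on which $\lambda$ is not diagonalisable, so $s\neq0$ on $F$. By
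symmetry $t\neq0$, so some $B$-factor is repeated and $\dim F=2$. On $F$ the
element $a$ has a single eigenvalue $\mu$ and $h=-\mu^6$, so $\lambda$ has
eigenvalue $-1$. Thus $-1$ is an eigenvalue of $\lambda$ on $sV$, and by
symmetry on $tV$. As $\lambda$ is trivial on one dimensional factors, $tV$ has a
factor of dimension 2. Therefore $V$ is free of rank 2 over $\C[t]/(t^2)$ with
$V/tV\cong F$, and by symmetry $s^2=0$.

Over this ring, $\det\lambda=1$ gives $\tr s=2t$. The Cayley--Hamilton theorem
then says that $2ts$ is a scalar matrix, so $s$ is scalar modulo $t$. But $s$ is
nilpotent and non zero on $F$.
\end{proof}

Theorems \ref{main} and \ref{upper} show that there is a least $n$ such that
$GL(n,\C)$ contains every graph manifold group, and that $8\leq n\leq2592$. We
have not determined it, and have made no attempt to optimise the upper bound.
Nor do we settle \cite[Problem 3.37(b)]{k3} for all 3-manifolds. Lemma \ref{reg}
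depends on the presentation of a Seifert fibred piece, and we know of no
substitute for it when the JSJ decomposition has a hyperbolic piece.

\end{document}
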